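\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\uL}{\underline{L}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Cal}{\mathrm{Cal}}
\newcommand{\lk}{\mathrm{lk}}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qst}[thm]{Question}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{A Short Proof of the Linking Number Bound\\ for the Hofer Pseudometric on Braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

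\begin{document}
\maketitle

\begin{abstract}
Morabito proved that a Hamiltonian diffeomorphism of the disc which permutes $k$ large discs of equal area has Hofer norm at least a constant times the linking number of its braid. He did so by constructing a Hofer-Lipschitz quasimorphism which extends the linking number. We prove both results, for every $k$ and with a better constant, from the formal properties of link spectral invariants, without working in a Floer complex. When one disc is pushed once around another, Lagrangian control confines the spectral invariant to an interval which contains a single point of the action spectrum. Subadditivity then determines the invariant on all pure braids.
\end{abstract}

\tableofcontents

\section{Introduction}

We work on the open unit disc $\D\subset\mathbb{C}$, with an area form $\omega$ of total area $1$ inducing the usual orientation. A compactly supported Hamiltonian $H:[0,1]\times\D\to\R$ defines a flow $\phi_H^t$ through $\iota_{X_{H_t}}\omega=-dH_t$. The maps $\phi_H:=\phi^1_H$ form the group $\Ham_c(\D,\omega)$. Its Hofer norm \cite{hof} and the associated bi-invariant distance are
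\[
\norm{\phi}=\inf_{\phi_H=\phi}\int_0^1\big(\max H_t-\min H_t\big)\,dt,
\qquad d_H(\phi,\psi)=\norm{\phi\psi^{-1}}.
\]

Since the work of Entov and Polterovich \cite{EP}, lower bounds for this norm have often come from quasimorphisms. A real function $Q$ on a group is a \textbf{homogeneous quasimorphism} if $Q(gh)-Q(g)-Q(h)$ is bounded and $Q(g^n)=nQ(g)$ for all $n\in\Z$. Homomorphisms are examples, among them the Calabi invariant $\Cal(\phi_H)=\int_0^1\int_\D H_t\,\omega\,dt$.

\subsection{Braid Groups}\label{section:braids}

Fix $k\geq2$. The braid group $\B_k$ is the fundamental group of the space of unordered $k$-tuples of distinct points of $\D$. The \textbf{linking number} $\lk:\B_k\to\Z$ is the homomorphism taking the value $1$ on anticlockwise half twists. A braid is \textbf{pure} if it induces the trivial permutation. We use two classical facts, for which see \cite[Chapter 9]{FM}.
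\begin{itemize}
\item[(B1)] Let $D_1,\dots,D_k\subset\D$ be disjoint closed smooth discs. Then $\B_k$ is the group of isotopy classes of compactly supported diffeomorphisms of $\D$ preserving $\bigcup D_i$, through diffeomorphisms of the same kind. The braid of a diffeomorphism is traced by the discs under an isotopy from the identity. (This is usually stated for marked points. The two forms agree because the space of disjoint discs around given points is contractible.)
\item[(B2)] The pure braid group is generated by full twists of two strands. Such a twist takes place in a disc containing exactly two of the base points, and moves one of them once anticlockwise around the other. Its linking number is $2$.
\end{itemize}

\subsection{The Main Results}

The following setting is that of Morabito \cite{Mor}, who credits the idea of the pseudonorm to Le Roux.

\begin{defn}
A link $\uL=L_1\cup\dots\cup L_k\subset\D$ is \textbf{pre-monotone} if its components bound disjoint closed smooth discs $D_1,\dots,D_k$ of a common area $A\in\left(\frac1{k+1},\frac1k\right)$.
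\end{defn}

Fix such a link, and let $\Ham_{\uL}(\D,\omega)$ be its stabiliser in $\Ham_c(\D,\omega)$. Taking the braid traced by the discs gives a homomorphism $b:\Ham_{\uL}(\D,\omega)\to\B_k$. For $g,h\in\B_k$ put
\[
\norm{g}_{\uL}=\inf\{\norm{\phi}: \phi\in\Ham_{\uL}(\D,\omega),\ b(\phi)=g\},
\qquad d_{\uL}(g,h)=\norm{gh^{-1}}_{\uL}.
\]

\begin{thm}\label{thm:bound}
For all $g,h\in\B_k$,
\[
d_{\uL}(g,h)\geq\frac1k\,\frac{(k+1)A-1}{2(k-1)}\,\abs{\lk(gh^{-1})}.
\]
\end{thm}

As $\lk$ is injective on $\B_2$, this has the following consequence.

\begin{cor}
For $k=2$, the pseudonorm $\norm{\cdot}_{\uL}$ is a norm.
\end{cor}

Theorem \ref{thm:bound} follows from the next statement, applied to the inequality $\norm{\phi}\geq\abs{Q_k(\phi)}$ with $b(\phi)=gh^{-1}$.

\begin{thm}\label{thm:qm}
There is a homogeneous quasimorphism $Q_k:\Ham_c(\D,\omega)\to\R$, which is $1$-Lipschitz for $d_H$, such that for all $\phi\in\Ham_{\uL}(\D,\omega)$
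\[
Q_k(\phi)=\frac1k\,\frac{(k+1)A-1}{2(k-1)}\,\lk(b(\phi)).
\]
\end{thm}

These results are due to Morabito \cite[Theorems 1.2 and 1.4]{Mor}, with Lipschitz constant $3+\frac1{(k+1)A}$ and with the bound of Theorem \ref{thm:bound} divided by that number. Up to sign, $Q_k$ is his quasimorphism. It is the difference of two link quasimorphisms of Cristofaro-Gardiner, Humili\`ere, Mak, Seyfaddini and Smith \cite{CGHMS}, pulled back from spheres of different areas. Varying the embedding in this way goes back to \cite{BEP}. The better constant only reflects more careful bookkeeping; our contribution is the evaluation of $Q_k$.

In \cite{Mor} that evaluation is done at chain level. One identifies the Floer complexes of the two spheres, with simultaneous transversality, and checks compatibility with the PSS maps. One then passes to a degenerate limit, and computes an intersection number for an arbitrary braid. Morabito and Trifa \cite{MT} extend this scheme to higher genus, with Lipschitz constant $2$. For $k=2$, \cite[Section 4]{Mor} contains a second argument, adapted from Khanevsky \cite{Kha}, which uses only formal properties: the quasimorphism vanishes on trivial braids, and is computed on one twist. This is enough because $\B_2$ is cyclic. For $k\geq3$, a homogeneous quasimorphism on $\B_k$ is not determined by its values on generators.

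We keep Khanevsky's outline and remove this obstacle by working before homogenisation. The new step is Lemma \ref{lem:twist}, which computes the spectral invariant $c$ exactly on a full twist $\tau$ and on its inverse, and finds $c(\tau^{-1})=-c(\tau)$. By a standard use of subadditivity, $c$ is then a homomorphism on the diffeomorphisms with pure braid, so generators do suffice. We use no result of \cite{Mor} or \cite{MT}. The Floer-theoretic input is Theorem \ref{thm:axioms}, which the earlier proofs also start from. It concerns one sphere at a time and does not mention braids.

\begin{rem}
Other methods reach braids of linking number zero, about which Theorem \ref{thm:bound} says nothing. Chen \cite{Chen} showed that $\norm{\cdot}_{\uL}$ is a norm for every $k$. For a four-component link on the sphere, Polterovich and Shelukhin \cite{PS} recently used a continuation strip to bound the number of half twists needed to write a braid in terms of Hofer energy. Both arguments take place inside the Floer complex.
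\end{rem}

\subsection{Further directions}

\begin{qst}
What is the limit of $\norm{g^n}_{\uL}/n$ when $g$ is a full twist of two strands?
\end{qst}

For $k=2$ it lies between $\frac{3A-1}2$ and $A$; see Section \ref{section:B2}.

\begin{qst}
Can the higher genus estimates of \cite{MT} also be obtained from formal properties alone?
\end{qst}

Section \ref{section:floer} states what we need from \cite{CGHMS}, and Section \ref{section:proof} proves Theorem \ref{thm:qm}. Section \ref{section:B2}, which is not needed for the proof, gives an upper bound and an independent check in the case of two strands.

\section{Link Floer Homology}\label{section:floer}

Put
\[
\eta_0=\frac{(k+1)A-1}{2(k-1)}>0.
\]
For $\eta\in[0,\eta_0]$, embed $\D$ symplectically in a sphere $\sphere^2$ of area
\begin{equation}\label{eq:area}
a=(k+1)A-2(k-1)\eta\geq1,
\end{equation}
and extend Hamiltonians by zero. The complement of $\uL$ consists of $k$ discs of area $A$ and of a region with $k$ boundary circles and area $A-2(k-1)\eta$. So $\uL$ is $\eta$-monotone with monotonicity constant $A$, in the sense of \cite[Definition 1.12]{CGHMS}, and has a link spectral invariant $c_{\uL}$. We write $c_\eta=k\,c_{\uL}$.

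To describe the spectrum, let $X=\Sym^k(\sphere^2)$, with the form $\omega_X$ induced by $\omega^{\oplus k}$. Let $\Delta\subset X$ be the diagonal, that is, the divisor given locally by the discriminant $\prod_{l<m}(z_l-z_m)^2$. Let $T\subset X\setminus\Delta$ be the image of $L_1\times\dots\times L_k$. A \textbf{chord} of $H$ is a path $x(t)=[\phi_H^t(x_1),\dots,\phi_H^t(x_k)]$, $t\in[0,1]$, with both ends on $T$. A \textbf{capping} of $x$ is a disc $u$ in $X$ whose oriented boundary is $x$ followed by a path in $T$. The \textbf{action} is
\[
\mathcal A^\eta_H(x,u)=\sum_{l=1}^k\int_0^1H_t(\phi_H^t(x_l))\,dt-\int u^*\omega_X-\eta\,u\cdot\Delta.
\]

\begin{thm}[\cite{CGHMS}]\label{thm:axioms}
For each $\eta\in[0,\eta_0]$, the number $c_\eta(H)$ depends only on $\phi_H$. The resulting function $c_\eta:\Ham_c(\D,\omega)\to\R$ has the following properties.
\begin{itemize}
\item (Lagrangian Control) For every $H$,
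\[
\sum_{l=1}^k\int_0^1\min_{L_l}H_t\,dt\leq c_\eta(\phi_H)\leq\sum_{l=1}^k\int_0^1\max_{L_l}H_t\,dt.
\]
\item (Subadditivity) $c_\eta(\phi\psi)\leq c_\eta(\phi)+c_\eta(\psi)$.
\item (Spectrality) For every $H$, the number $c_\eta(\phi_H)$ is the action of a capped chord of $H$. The actions of two cappings of one chord differ by an element of $A\Z$.
\item (Quasimorphism) The limit $\mu_\eta(\phi)=\lim_{n\to\infty}c_\eta(\phi^n)/n$ is a homogeneous quasimorphism.
\end{itemize}
\end{thm}

Here is where these statements are found. The first three properties are part of \cite[Theorem 1.13]{CGHMS}, the action being defined in Section 6 there. The assertion on cappings is the monotonicity relation of Section 4 there: on $\pi_2(X,T)$, the class $\omega_X+\eta\Delta$ is $A/2$ times the Maslov index, which is even. Two compactly supported Hamiltonians with the same time one map have homotopic flows, as $\Ham_c(\D,\omega)$ is simply connected, and they have the same Calabi integral. Hence the properties (Homotopy invariance) and (Shift) of the same theorem show that $c_\eta(H)$ depends only on $\phi_H$. They also give $\mu_\eta=k(\mu_{\uL}+\Cal/a)$, where $\mu_{\uL}$ is the homogeneous quasimorphism of \cite[Theorem 7.6]{CGHMS}.

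\begin{rem}
The sign convention for $X_H$ in \cite{CGHMS} is opposite to ours; one passes between the two by reversing the orientation of the sphere. The action is written with our conventions in \cite[Section 2]{MT} and \cite[Section 3.2]{PS}. The total area of the sphere can be normalised by multiplying $\omega$, $H$, $\eta$ and $c_\eta$ by a common constant.
\end{rem}

\section{Proof of Theorem \ref{thm:qm}}\label{section:proof}

We compute $c_\eta$ first on full twists and then on diffeomorphisms with trivial braid.

Let $E\subset\D$ be a closed smooth disc which contains two of the discs, $D_i$ and $D_j$, in its interior and is disjoint from the others. Its area $e$ satisfies, by \eqref{eq:area},
\begin{equation}\label{eq:e}
e<1-(k-2)A\leq 3A-2(k-1)\eta\leq3A-2\eta\qquad\text{for all }\eta\in[0,\eta_0].
\end{equation}
Foliate the annulus between $L_j$ and $\partial E$ by circles, with these two curves as leaves. Let $\rho(z)\in[A,e]$ be the area enclosed by the leaf through $z$. This is an action coordinate, so in time one the flow of $\rho$ goes exactly once anticlockwise around each leaf. Choose a function $\chi$ with compact support in $(A,e)$, equal to $1$ near the interval $\rho(D_i)$. Set
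\[
H=\rho\,\chi(\rho),\qquad\tau=\phi_H,
\]
where $H$ is extended by zero. The flow of $H$ carries $D_i$ once around $D_j$ and does not move the other discs. Thus $\tau$ fixes $\uL$ pointwise, and $b(\tau)$ is the full twist in $E$. We call $\tau$ a \textbf{twist}. Every generator in (B2) is the braid of a twist.

\begin{lem}\label{lem:twist}
For every twist $\tau$ and every $\eta\in[0,\eta_0]$,
\[
c_\eta(\tau)=-c_\eta(\tau^{-1})=2A-2\eta.
\]
\end{lem}

\begin{proof}
Let $c$ be either of the numbers $c_\eta(\tau)$ and $-c_\eta(\tau^{-1})$. The function $H$ takes values in $(A,e)$ on $L_i$ and vanishes on the other circles. (Lagrangian Control) for $\pm H$, together with \eqref{eq:e}, gives
\begin{equation}\label{eq:window}
A<c<3A-2\eta.
\end{equation}

Consider any chord of $H$, starting at $[x_1,\dots,x_k]$ with $x_l\in L_l$. The point $x_i$ goes once around the leaf $\rho=r$, where $r=\rho(x_i)$, and the other points stay fixed. The Hamiltonian term of the action is therefore $r$. Cap the chord by
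\[
u(z)=[x_1,\dots,x_{i-1},z,x_{i+1},\dots,x_k],
\]
where $z$ ranges over the disc bounded by that leaf. This capping has area $r$. It meets $\Delta$ only at $z=x_j$, where the discriminant has a double zero, so $u\cdot\Delta=2$. The action is
\[
r-r-2\eta=-2\eta,
\]
whichever chord we chose. The chords of $-H$ are the same loops run backwards. With the same cappings oppositely oriented, they have action $2\eta$.

By (Spectrality), $c+2\eta\in A\Z$ in both cases. By \eqref{eq:window}, $A<c+2\eta<3A$. Hence $c+2\eta=2A$.
\end{proof}

The next lemma is a routine application of Moser's method.

\begin{lem}\label{lem:trivial}
If $\phi\in\Ham_{\uL}(\D,\omega)$ and $b(\phi)=1$, then $c_\eta(\phi)=-c_\eta(\phi^{-1})$, and this number does not depend on $\eta$.
\end{lem}

\begin{proof}
By (B1) there is a compactly supported smooth isotopy $f_t$ from the identity to $\phi$ which preserves each $D_i$. We correct it to an area-preserving one. Let $\alpha$ be a primitive of $\omega$, and put
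\[
\beta_t=f_t^*\alpha-\alpha-t(\phi^*\alpha-\alpha).
\]
These forms have compact support, $\beta_0=\beta_1=0$, and $d\beta_t=f_t^*\omega-\omega$. As $f_t(D_i)=D_i$, Stokes' theorem gives $\int_{L_i}\beta_t=0$. So $\beta_t$ has a primitive on each $L_i$, which we normalise to vanish at a base point and extend by a fixed cutoff. Subtracting the differentials of these extensions keeps the properties just listed, and makes $\beta_t$ vanish on the tangent lines of $\uL$.

For $s\in[0,1]$ the form $\omega+s\,d\beta_t$ is an area form. Define $Y_{s,t}$ by $\iota_{Y_{s,t}}(\omega+s\,d\beta_t)=-\beta_t$. This vector field has compact support, is tangent to $\uL$, and vanishes for $t=0,1$. Integrating it in $s$ from $0$ to $1$ gives diffeomorphisms $g_t$ preserving each $L_i$, with $g_t^*f_t^*\omega=\omega$ and $g_0=g_1=\mathrm{Id}$.

Thus $f_tg_t$ is a compactly supported area-preserving isotopy from the identity to $\phi$ which preserves each $L_i$. Since $H^1_c(\D;\R)=0$, it is generated by a compactly supported Hamiltonian $K$. The field $X_{K_t}$ is tangent to $L_i$, so $K_t$ is a constant $s_i(t)$ on $L_i$. The inverse $\phi^{-1}$ is generated by $-K_{1-t}$. (Lagrangian Control) now gives $c_\eta(\phi^{\pm1})=\pm\sum_i\int_0^1s_i(t)\,dt$.
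\end{proof}

\begin{lem}\label{lem:pure}
If $\phi\in\Ham_{\uL}(\D,\omega)$ has pure braid and $\eta\in[0,\eta_0]$, then
\[
c_0(\phi)-c_\eta(\phi)=\eta\,\lk(b(\phi)).
\]
\end{lem}

\begin{proof}
By (B2), the group $G$ of such $\phi$ is generated by the twists and the kernel of $b$. Let $\psi$ be one of these generators or its inverse. By Lemmas \ref{lem:twist} and \ref{lem:trivial} we have $c_\eta(\psi^{-1})=-c_\eta(\psi)$. For any $\phi$, (Subadditivity) then gives
\[
c_\eta(\phi\psi)\leq c_\eta(\phi)+c_\eta(\psi)\leq c_\eta(\phi\psi)+c_\eta(\psi^{-1})+c_\eta(\psi)=c_\eta(\phi\psi).
\]
Equality holds throughout, so $c_\eta$ is a homomorphism on $G$ for every $\eta$. Both sides of the claimed formula are therefore homomorphisms on $G$. They equal $2\eta$ on twists by Lemma \ref{lem:twist}, and $0$ on the kernel of $b$ by Lemma \ref{lem:trivial}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:qm}]
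Define
\[
q=\tfrac1k(c_0-c_{\eta_0}),\qquad Q_k(\phi)=\lim_{n\to\infty}\frac{q(\phi^n)}n=\tfrac1k\big(\mu_0(\phi)-\mu_{\eta_0}(\phi)\big).
\]
This is a homogeneous quasimorphism. If $\phi\in\Ham_{\uL}(\D,\omega)$, then $\phi^n$ has pure braid whenever $k!$ divides $n$. Taking the limit along such $n$, Lemma \ref{lem:pure} gives $Q_k(\phi)=\frac{\eta_0}k\lk(b(\phi))$, which is the required formula.

For the Lipschitz bound, let $\phi,\psi$ be arbitrary and let $F$ generate $\phi\psi^{-1}$. (Subadditivity) and (Lagrangian Control) give, for each $\eta$,
\[
k\int_0^1\min F_t\,dt\leq-c_\eta(\psi\phi^{-1})\leq c_\eta(\phi)-c_\eta(\psi)\leq c_\eta(\phi\psi^{-1})\leq k\int_0^1\max F_t\,dt.
\]
Subtracting the cases $\eta=0$ and $\eta=\eta_0$, and taking the infimum over $F$, we get $\abs{q(\phi)-q(\psi)}\leq d_H(\phi,\psi)$. Bi-invariance gives $d_H(\phi^n,\psi^n)\leq n\,d_H(\phi,\psi)$, so $Q_k$ is $1$-Lipschitz too.
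\end{proof}

\begin{rem}
It is remarked in \cite{Mor} that the formula holds before homogenisation for all braids. Lemma \ref{lem:pure} recovers this for pure braids only, which is all that the theorems require.
\end{rem}

\section{The case of $\B_2$}\label{section:B2}

Let $k=2$, and let $\sigma$ be the positive generator of $\B_2$. In the construction of a twist, choose $E$ of area $2A+\varepsilon$ and $0\leq\chi\leq1$. The Hamiltonian $(\rho-A)\chi(\rho)$ moves the two discs as $H$ does, and its oscillation is less than $A+\varepsilon$. Letting $\varepsilon\to0$ and using Theorem \ref{thm:bound}, we obtain
\[
\frac{3A-1}2\,\abs{n}\leq\norm{\sigma^{2n}}_{\uL}\leq A\,\abs{n}.
\]

The value found in Lemma \ref{lem:twist} can be checked without the action functional, by the change of link used in \cite[Section 4]{Mor}. The interval $\rho(D_i)$ has length at least $A$ and lies in $(A,3A-2\eta)$, so it contains $2A-2\eta$. The leaves $\rho=A$ and $\rho=2A-2\eta$ cut the sphere into regions of areas $A$, $A-2\eta$ and $A$, and hence form another $\eta$-monotone link. On them $H$ takes the constant values $0$ and $2A-2\eta$. The homogenised invariant depends on the link only through $k$ and $\eta$ \cite[Section 7]{CGHMS}. So (Lagrangian Control) for the new link gives $\mu_\eta(\tau)=2A-2\eta$, in agreement with Lemma \ref{lem:twist}.

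\end{document}
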